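# Exact distribution of nonhermitian degeneracies near quantum phase transitions in two-level boson models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large-size distribution of degeneracies in the complex parameter plane is derived for the Lipkin, vibron, and interacting boson models with a second-order transition. The degeneracies fill the Kapteyn domain, with a density given by elliptic periods. This density vanishes only logarithmically at excited-state critical points. For a single excited level at its critical point, the distance to the nearest singularity is of order $\ln N/N$, and it is found with an error $o(1/N)$.

---

Models built from a scalar boson $s$ and an $f$-component boson $b$ are standard finite systems with quantum phase transitions (QPTs). They include the Lipkin model ($f=1$), the molecular vibron models ($f=2,3$), and the interacting boson model of nuclei ($f=5$). Between the U($f$) and O($f+1$) symmetries, the ground state has a second-order QPT and the excited states have a chain of continuous QPTs [1,2]. At a finite boson number $N$, each level is analytic in the real control parameter $\lambda$. Its singularities are degeneracies at complex values $\Lambda=\lambda+i\mu$.

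Cejnar, Heinze, and Macek [3] treated these degeneracies as planar Coulomb charges. They proposed to infer the charge distribution from the real spectrum, and classified QPTs by the exponent of an assumed density $\mu^p$. For the Lipkin model, the degeneracies have been located numerically [4–6], and the one nearest to the ground-state critical point was fitted by an $N^{-2/3}$ law [6]. To our knowledge, neither the limiting distribution nor the rate of approach to an excited-state critical point has been derived. In this Letter we obtain both, for every $f$.

The use of complex WKB theory for such problems goes back to Bender and Wu [7]. The closest work is that of Bertola, Chavez-Heredia, and Grava [8], who found quantization rules of the form (15) below for a quasi-exactly solvable quartic oscillator. Three-legged trajectory graphs are known from the spectral theory of the Heun equation [9], and the domain we obtain also occurs for rational Painlevé III solutions [10].

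We consider the Hamiltonian

$$
H(\Lambda)=\frac{\Lambda}{N}\,n_b-\frac{1-\Lambda}{N^2}\,G,\qquad G=\sum_{i=1}^{f}(b_i^\dagger s+s^\dagger b_i)^2 ,\tag{1}
$$

which for $f=5$ is the one studied in Ref. [3]. We fix $f$ and the O($f$) seniority $v$. For $f=1$, $v=0,1$ is the parity of $n_b$. With $N=2M+v+\sigma$ and $\sigma\in\{0,1\}$, the corresponding block has dimension $n=M+1$. Define

$$
\alpha=v+\tfrac f2,\quad \beta=\sigma+\tfrac12,\quad \nu=M+\tfrac{\alpha+\beta}{2},\quad
\zeta=\frac{N}{2\nu}\,\frac{\Lambda}{4(1-\Lambda)},\tag{2}
$$

and replace the energy $E$ by $\epsilon$ through

$$
E=E_{\rm c}(\Lambda)+\frac{4\nu^2}{N^2}(1-\Lambda)(2\zeta-\epsilon),\qquad
E_{\rm c}=-\frac{f\Lambda}{2N}+\frac{f(1-\Lambda)}{2N^2}.\tag{3}
$$

Since $N/2\nu\to1$, the ground-state critical point $\lambda=\frac45$ corresponds to $\zeta=1$. Excited levels are critical when they cross $E_{\rm c}$ at $0<\zeta<1$.

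Up to a scalar factor, $H=2\nu\zeta\,n_b-G/4$. In the $n_b$ basis this matrix is tridiagonal with nonzero offdiagonal elements, so its spectrum is simple for real $\zeta$. The spectrum of $n_b$ is also simple. The discriminant $D=\prod_{k<l}(E_k-E_l)^2$ therefore has exactly $n(n-1)$ zeros, half of them in each half-plane.

The SU(1,1) structure of the model [11] reduces it to a differential equation. In Bargmann variables, the states of the block are $Y_v(\mathbf b)\,s^\sigma(\mathbf b^2-s^2)^M y(z)$. Here $Y_v$ is a harmonic polynomial of degree $v$, $z=(\mathbf b^2+s^2)/(\mathbf b^2-s^2)$, and $y$ is a polynomial of degree at most $M$. The operators act on $y$ as

$$
n_b=v+M(z+1)+(1-z^2)\partial_z,
$$

$$
\tfrac14G=(z^2-1)\partial_z^2+[\alpha(z-1)+\beta(z+1)]\partial_z+\tfrac14(v+2\alpha\sigma).
$$

With $w=\zeta z$ and $\psi=(w+\zeta)^{\alpha/2}(w-\zeta)^{\beta/2}e^{\nu w}y$, the eigenvalue equation becomes exactly

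$$
\psi''=\left[\nu^2q+\frac{\alpha(\alpha-2)}{4(w+\zeta)^2}+\frac{\beta(\beta-2)}{4(w-\zeta)^2}\right]\psi,\qquad
q=1+\frac{2w+\epsilon}{w^2-\zeta^2}=\frac{(w-c)(w-d)}{w^2-\zeta^2},\tag{4}
$$

where $c+d=-2$.

We also need the Kapteyn domain, defined with the principal square root:

$$
\mathcal K=\left\{\zeta:\ \left|\frac{\zeta\,e^{\sqrt{1-\zeta^2}}}{1+\sqrt{1-\zeta^2}}\right|<1\right\}.\tag{5}
$$

This is the bounded, eye-shaped domain of Bessel function theory [12, Ch. 11]. The nonreal points where the modulus in (5) equals 1 form its two boundary arcs, which meet at $\pm1$ with interior angle $2\pi/3$.

We will prove three statements.

**(i)** As $N\to\infty$, the normalized counting measure of the $n(n-1)$ degeneracies converges weakly to $\rho(\zeta)\,d^2\zeta$. The density is independent of $f$ and $v$. It vanishes outside $\mathcal K$, and at nonreal points of $\mathcal K$ it is

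$$
\rho(\zeta)=\frac{2}{|\zeta|^2 I},\qquad I=\int_{\mathbb C}\frac{d^2w}{|(w^2-\zeta^2)(w-c)(w-d)|}.\tag{6}
$$

Here $\epsilon=\epsilon(\zeta)$ is the value, constructed below, for which three arcs with $q\,dw^2<0$ join $c$ to $-\zeta$, $\zeta$, and $d$. All but $o(n^2)$ of the degeneracies are square-root branch points on the lattice (15).

**(ii)** As $\zeta$ approaches an excited-state critical point $\zeta_0\in(0,1)$,

$$
\rho(\zeta)\simeq\frac{4(1-\zeta_0)}{\pi\zeta_0\,\ln(1/|{\rm Im}\,\zeta|)},\tag{7}
$$

where $\simeq$ means that the ratio tends to 1. At the ground-state critical point, the charge of a small disc $|\zeta-1|<r$ lies between two positive multiples of $r^3$.

**(iii)** Let $E_k(\lambda)=E_{\rm c}(\lambda)$, with $\lambda$ in a compact subset of $(0,\frac45)$. The Taylor series of $E_k$ at $\lambda$ has radius of convergence

$$
R_k=\frac{2(1-\lambda)^2}{N}\sqrt{\frac{\lambda}{4-5\lambda}}\;\Big[\alpha\ln\mathcal N+\ln(2\ln\mathcal N)+1-\ln\Gamma(\alpha)+o(1)\Big],\tag{8}
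$$

where $\mathcal N=N\sqrt{\lambda(4-5\lambda)^3}/[2(1-\lambda)^2]$. Branch points joining level $k$ to each of the levels $k\pm1$ lie at this distance, to the same accuracy.

We begin with the geometry behind (i). Let $\ell_1,\ell_2,\ell_3$ be positive with unit sum, so that $(\ell_1,\ell_2)$ ranges over an open triangle of area $\frac12$. We construct $q$ by the standard sewing of half-planes [13].

On the edge of the half-plane ${\rm Re}\,\xi\ge0$, divide the segment from $0$ to $2\pi i$ into consecutive pieces of lengths $\pi\ell_3,\pi\ell_1,\pi\ell_1,\pi\ell_2,\pi\ell_2,\pi\ell_3$. Sew together the two pieces with index $j$ by

$$
\xi\mapsto2\pi iS_j-\xi,\qquad S_1=1-\ell_2,\quad S_2=1+\ell_1,\quad S_3=1.\tag{9}
$$

This folds the segment into a tree $T$ with three legs. Sew the two remaining half-lines to the two halves of the edge of a second half-plane ${\rm Re}\,\xi\le0$.

The resulting surface is a topological plane. Its end is that of $d\xi=(1+1/u)\,du$ at $u=\infty$, so it is conformally $\mathbb C$. The differential $d\xi^2$ has simple poles at the tips of legs 1 and 2, where the cone angle is $\pi$. It has simple zeros at the center $c$ and at the tip $d$ of leg 3, where the angle is $3\pi$. Choose the affine coordinate $w$ so that $d\xi/dw\to1$ at infinity and legs 1 and 2 end at $-\zeta$ and $\zeta$, respectively. The residue at infinity gives $c+d=-2$, and hence $d\xi^2=q\,dw^2$. This defines a map $\ell\mapsto(\zeta,\epsilon)$, which is injective because $q$ determines $T$.

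Near any point of the image, the leg lengths extend to holomorphic functions of $(\zeta,\epsilon)$:

$$
\ell_j=\frac1{2\pi i}\oint_j\sqrt q\,dw,\qquad
\omega_j\equiv\partial_\epsilon\ell_j=\frac1{4\pi i}\oint_j\frac{dw}{P},\qquad P^2=(w^2-\zeta^2)(w-c)(w-d).
$$

Cycle $j$ surrounds leg $j$. Cycles 1 and 2 form a basis on this elliptic curve, so $\omega_1/\omega_2$ is not real. The area of the curve in the metric $|dw/P|$ is $2I$, which gives $|{\rm Im}\,\bar\omega_1\omega_2|=I/8\pi^2$.

In the Jacobian $J=\omega_1\partial_\zeta\ell_2-\omega_2\partial_\zeta\ell_1$ we may take the $\zeta$ derivative at fixed $c,d$, since this only adds a multiple of $\partial_\epsilon$. The differential $\partial_\zeta\sqrt q\,dw=\zeta\sqrt q\,dw/(w^2-\zeta^2)$ has poles only at $w=\pm\zeta$. In the local coordinate $u=\int_{\pm\zeta}^w dw/P$, both principal parts are $du/(\zeta u^2)$. Riemann's bilinear relation yields

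$$
J=\pm\frac1{2\pi i\zeta},\qquad d\zeta=\frac{\omega_1d\ell_2-\omega_2d\ell_1}{J}.\tag{10}
$$

Thus $\ell_1,\ell_2$ are local holomorphic coordinates. Under a small real change of them, the three legs and the two trajectories from $d$ to infinity persist, so the local inverse coincides with the sewing map. By (10), $\ell\mapsto\zeta$ is a local diffeomorphism of the triangle, with

$$
d^2\zeta=\tfrac12|\zeta|^2I\,d\ell_1d\ell_2 .\tag{11}
$$

To find its image, introduce the probability measure $d\mathfrak m=|\sqrt q\,dw|/\pi$ on $T$. Cauchy's formula and expansion at infinity give

$$
\sqrt{q(w)}=1+\int\frac{d\mathfrak m(w')}{w-w'},\qquad\int w\,d\mathfrak m=\frac{\epsilon-1}2.\tag{12}
$$

Let $\Delta$ be the diameter of $T$. A connected piece of $T$ of diameter $\delta$ contains a length at least $\delta/2$ at distance at least $\delta/8$ from both $c$ and $d$. Since $|w^2-\zeta^2|\le\Delta^2$ on $T$, the piece has mass at least $\delta^2/(16\pi\Delta)$. Hence $\Delta\le16\pi$, and $\zeta$ and $\epsilon$ are bounded. It also follows that leg $j$ shrinks to a point when $\ell_j\to0$.

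At each point of $T$ other than $\pm\zeta$, the principal value of the Cauchy integral in (12) equals $-1$, which is real. If such a point were highest or lowest in $T$, all of $T$ would lie on a horizontal line. This is impossible for three legs. So the highest and lowest points are $\pm\zeta$, and ${\rm Im}\,\zeta\ne0$ throughout the triangle.

Now let $\ell$ tend to the boundary of the triangle, with $(\zeta,\epsilon)$ convergent. If $\ell_1$ or $\ell_2$ tends to zero, then $c\to\mp\zeta$ and $\epsilon\to\pm2\zeta$. By (12), the barycenter of $\mathfrak m$ tends to an extreme height of $T$. The mass bound, applied near the opposite pole, forces ${\rm Im}\,\zeta\to0$.

If $\ell_3\to0$, then $c,d\to-1$. All periods of $\sqrt q\,dw$ are imaginary, so its integral between any two of $c,d,\pm\zeta$ is imaginary along every path. A limit $\zeta\neq0,\pm1$ therefore satisfies

$$
0={\rm Re}\int_{-1}^{\zeta}\frac{(w+1)\,dw}{\sqrt{w^2-\zeta^2}}=\pm\ln\left|\frac{\zeta\,e^{\sqrt{1-\zeta^2}}}{1+\sqrt{1-\zeta^2}}\right| .
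$$

All boundary limits thus lie in $\mathbb R\cup\partial\mathcal K$. The image lies in one half-plane, which $\partial\mathcal K$ divides into two components. Over each component the map is a proper local diffeomorphism, hence a covering. Being bounded, it misses the unbounded component, and being open, it then misses $\partial\mathcal K$. The remaining component is simply connected. Therefore $\ell\mapsto\zeta$ is a diffeomorphism onto one half of $\mathcal K$. This defines $\epsilon(\zeta)$ there, and complex conjugation defines it on the other half.

We next derive the secular equation. Fix a point of the triangle and let $(\zeta,\epsilon)$ vary in a small complex neighborhood of its image, independent of $N$. Cut the $w$ plane along the images of the two horizontal rays in ${\rm Re}\,\xi>0$ that start at the poles. The cut plane is simply connected and has three channels leading to ${\rm Re}\,w=+\infty$: below, between, and above the cuts.

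Let $U\sim q^{-1/4}e^{-\nu\xi}$ be the solution of (4) that decays in this direction. Let $u_1,u_2,u_3$ be the solutions on the cut plane that equal $U$, $e^{i\pi\alpha}U$, and $e^{i\pi(\alpha+\beta)}U$ in the respective channels. Denote by $\psi_-$ and $\psi_+$ the Frobenius solutions with exponent $\alpha/2$ at $-\zeta$ and $\beta/2$ at $\zeta$. Finally, let $u_0\sim w^\nu e^{\nu w}$ be the solution that decays to the left. Its asymptotic form holds for $|\arg w-\pi|<3\pi/2$ [12, Ch. 7].

By Liouville's theorem, $y$ is a polynomial of degree at most $M$ exactly when $\psi$ is proportional to all three of $\psi_-,\psi_+,u_0$. Write $[\,\cdot\,,\cdot\,]$ for the Wronskian. The phase jumps of $\psi_\mp$ across their cuts, together with $e^{2\pi i\nu}=e^{i\pi(\alpha+\beta)}$, give the exact relations

$$
[\psi_-,u_2-u_1]=[\psi_+,u_3-u_2]=[u_0,u_3-u_1]=0.
$$

Consequently, as long as $u_3\ne u_1$ and $u_3\ne u_2$, the energy is an eigenvalue if and only if

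$$
[\psi_-,u_1]=[\psi_-,u_3].\tag{13}
$$

Indeed, (13) makes $\psi_-$ proportional to both $u_3-u_1$ and $u_3-u_2$, and hence to $u_0$ and $\psi_+$. The converse is immediate. If also $u_2\neq u_1$, then $\psi_-\propto u_2-u_1$, and (13) becomes $[u_1,u_2]+[u_2,u_3]=[u_1,u_3]$.

These Wronskians follow from the Liouville–Green theorem [12, Ch. 6, Theorem 11.1]. On a path where ${\rm Re}\int\sqrt A\,dw$ is monotone, the equation $\psi''=(A+B)\psi$ has solutions $A^{-1/4}e^{\pm\int\sqrt A\,dw}(1+\varepsilon_\pm)$ with

$$
|\varepsilon_\pm|,\ |A^{-1/2}\varepsilon_\pm'|\le e^{\mathcal V}-1,\qquad
\mathcal V=\int\big|A^{-1/4}(A^{-1/4})''-BA^{-1/2}\big|\,|dw|.
$$

The last integral starts at the end where the solution decays.

Take $A=\nu^2q$, and use the path formed by the two horizontal rays leaving the midpoint of leg $j$. It joins two channels and avoids all zeros and poles. The integrand of $\mathcal V$ is $O(\nu^{-1}w^{-2})$ at infinity, so $\mathcal V=O(1/\nu)$. Monotonicity and this bound persist throughout the parameter neighborhood.

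Across the leg, the two determinations of $\xi$ are related by (9). The determination of $q^{-1/4}$ from the higher channel is $i$ times that from the lower one, because a counterclockwise circuit between the two banks encloses one more pole than zero. The two continuations of $U$ therefore have Wronskian $2i\nu e^{-2\pi i\nu S_j}[1+O(1/\nu)]$. In particular, the $u_j$ are pairwise independent, and the secular equation reads

$$
X+Y=1,\qquad X=e^{2\pi i\nu\tilde\ell_2-i\pi\beta},\quad Y=e^{-2\pi i\nu\tilde\ell_1+i\pi\alpha}.\tag{14}
$$

The errors have been absorbed in holomorphic functions $\tilde\ell_j=\ell_j+O(\nu^{-2})$. By Cauchy's inequalities, the same estimate holds for their derivatives.

A double root in $\epsilon$ requires in addition $\tilde\omega_2X=\tilde\omega_1Y$, where $\tilde\omega_j=\partial_\epsilon\tilde\ell_j$. Solving for $X$ and $Y$ and taking principal logarithms, we obtain

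$$
\begin{aligned}
\nu\ell_1&=m_1+\frac\alpha2-\frac1{2\pi i}\ln\frac{\omega_2}{\omega_1+\omega_2}+O(1/\nu),\\
\nu\ell_2&=m_2+\frac\beta2+\frac1{2\pi i}\ln\frac{\omega_1}{\omega_1+\omega_2}+O(1/\nu),
\end{aligned}\tag{15}
$$

with integers $m_1,m_2$. After division by $\nu$, this is a fixed-point equation for a contraction in the coordinates $\ell_1,\ell_2$. So for large $N$, and $(m_1,m_2)/\nu$ in a compact part of the triangle, it has exactly one solution within $O(1/\nu)$ of that point. Equation (15) locates this solution to $O(N^{-2})$. At the solution,

$$
\partial_\zeta(X+Y)\simeq\frac{2\pi i\nu J}{\omega_1+\omega_2}\ne0,\qquad
\partial_\epsilon^2(X+Y)\simeq(2\pi i\nu)^2\omega_1\omega_2\ne0,
$$

so it is a square-root branch point.

Different integer pairs give different points $(\zeta,\epsilon)$. If two solutions coincided, injectivity of the sewing map would place both pairs in one coordinate neighborhood, where (15) determines the integers. Each solution thus contributes its own zero to $D$, counted with multiplicity.

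It remains to count. A compact subtriangle of area $\frac12-\eta$ supplies $[\frac12-\eta+o(1)]\nu^2$ zeros in one half-plane. That half-plane contains only $n(n-1)/2\simeq\nu^2/2$ zeros in all. Since $\eta>0$ is arbitrary, the remaining zeros have vanishing relative weight. The limit measure is therefore the image of $d\ell_1d\ell_2$ together with its complex conjugate. By (11), this proves (i).

To prove (ii), let $\zeta\to\zeta_0\in(0,1]$, so that $\ell$ tends to the boundary of the triangle. The length $\ell_2$ stays away from zero. Otherwise $q\to(w+\zeta_0+2)/(w+\zeta_0)$ along a subsequence. By (12), the limit of $\mathfrak m$, which lives on the real axis, would then be supported on $[-\zeta_0-2,-\zeta_0]$. This contradicts the mass bound near $+\zeta$.

For $\zeta_0<1$, the length $\ell_3$ also stays away from zero, because $\zeta_0$ is interior to $\mathcal K$. Hence $\ell_1\to0$ and $\delta\equiv c+\zeta\to0$. The neighborhood of $-\zeta$ dominates the integral in (6), and

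$$
I\simeq\frac{\pi\ln(1/|\delta|)}{2\zeta_0(1-\zeta_0)}.
$$

To relate $\delta$ to ${\rm Im}\,\zeta$, introduce

$$
\gamma=\sqrt{\frac{1-\zeta}{\zeta}},\qquad
x(\zeta)=\frac2\pi\Big[\arccos\sqrt\zeta-\sqrt{\zeta(1-\zeta)}\Big],\qquad x'=-\frac{2\gamma}\pi .
$$

The integral $\int_{-\zeta}^c\sqrt q\,dw\simeq\pm\pi\gamma\delta/2$ is imaginary, so $\delta$ is asymptotically imaginary. Expanding the factor $\sqrt{1-\delta/(w+\zeta)}$ in $\sqrt q$ gives

$$
\int_{-\zeta}^{\zeta}\sqrt q\,dw=\pm i\Big[\pi-\pi x(\zeta)-\tfrac12\gamma\delta\ln(1/|\delta|)\Big]+O(\delta).
$$

This is imaginary too, so $4|{\rm Im}\,\zeta|\simeq|\delta|\ln(1/|\delta|)$. Equation (7) follows.

For $\zeta_0=1$, either of the limits $\ell_1\to0$ or $\ell_3\to0$ gives $c,d\to-1$. Moreover, $c+1=O(|1-\zeta|)$. If not, the rescaling $w+1=(c+1)u$ would show that the integrals of $\sqrt q\,dw$ from $-\zeta$ to $c$ and to $d$ have a ratio tending to $\pm i$, although both are imaginary. Thus $I\ge C/|1-\zeta|$ and $\rho=O(|1-\zeta|)$, which gives the upper bound $O(r^3)$.

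For the lower bound, let $\delta$ now be the diameter of the union of legs 1 and 3. This union contains $c$, $d$, and $-\zeta$, so $|1-\zeta|\le\delta$. On it $|w^2-\zeta^2|\le\delta\Delta$, and the earlier mass estimate improves to $\ell_1+\ell_3\ge C\delta^{3/2}$. The corner $\ell_1+\ell_3<Cr^{3/2}$ of the triangle, of area $C^2r^3/2$, is therefore mapped into $|\zeta-1|<r$. This proves (ii).

Statement (iii) concerns the edge $\ell_1=0$, where (14) does not apply. Let $\zeta_k$ correspond to the given $\lambda$, and take

$$
\zeta-\zeta_k=O(\nu^{-1}\ln\nu),\qquad\epsilon=2\zeta-4i\sqrt{\zeta(1-\zeta)}\,\kappa/\nu,
$$

with $\kappa$ bounded. The tree is now the segment $[\zeta_k-2,\zeta_k]$, with $\ell_3=x(\zeta_k)$. The estimates across legs 2 and 3 still show that $u_3\ne u_1,u_2$, so (13) remains the eigenvalue condition.

Put $q_0=(w+2-\zeta)/(w-\zeta)$ and $\chi=\int_{-\zeta}^w\sqrt{q_0}\,dw$. The real $\chi$ axis is a path through $-\zeta$. It ends in channel 3 as $\chi\to+\infty$ and in channel 1 as $\chi\to-\infty$. Along it, $\Psi=q_0^{1/4}\psi_-$ satisfies

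$$
\frac{d^2\Psi}{d\chi^2}=\Big[\nu^2+\nu h+\frac{\alpha(\alpha-2)}{4\chi^2}+g\Big]\Psi,\qquad
h=\frac{-4i\sqrt{\zeta(1-\zeta)}\,\kappa}{(w+\zeta)(w+2-\zeta)}.
$$

Here $h+2\kappa/\chi$ and $\chi g$ are analytic at $\chi=0$, and $h,g=O(\chi^{-2})$ at infinity. We set $a=\alpha/2$ and $t=2\nu\chi$, and normalize $\Psi\simeq|t|^a$ on each side of the origin. This changes (13) only by a constant phase.

For $|t|\le\nu^{1/2}$, the equation is Whittaker's equation with a perturbation $O(\nu^{-1}(1+|t|^{-1}))$. For large $\pm t$, the unperturbed solution is

$$
\Gamma(\alpha)\,|t|^{\mp\kappa}e^{|t|/2}\big[1/\Gamma(a\mp\kappa)+O(1/t)\big].
$$

On $|t|\le1$, the perturbation changes the Frobenius series by $O(1/\nu)$. Beyond that, the kernel in the variation-of-constants formula is bounded by $C\,p(t)/p(t')$, with $p(t)=|t|^{\mp{\rm Re}\,\kappa}e^{|t|/2}$. Gronwall's inequality bounds the change in $\Psi$ and $d\Psi/dt$ by $O(\nu^{-1/2})\,p(t)$.

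For $|t|\ge\nu^{1/2}$, we apply the Liouville–Green theorem with $A=\nu^2+\nu h$. Both $\mathcal V$ and the integrated error of replacing $\sqrt A$ by $\nu+h/2$ are $O(\nu^{-1/2})$. The substitution $w=\zeta-1+\cosh\varphi$ evaluates the remaining integral. With $\cos\theta=1-2\zeta$,

$$
\frac12\int_{\chi}^{\pm\infty}h\,|d\chi|=i\kappa\Big(\theta-\frac\pi2\Big)\pm\kappa\ln\frac{|t|}{16\nu\,\zeta^{1/2}(1-\zeta)^{3/2}}+O(\chi).
$$

The denominator equals $\mathcal N[1+O(N^{-1}\ln N)]$.

Matching at $|t|=\nu^{1/2}$ shows that the coefficients of $e^{\nu|\chi|}$ in $\Psi$ at $\pm\infty$ are $\mathcal N^{\mp\kappa}[1/\Gamma(a\mp\kappa)+O(\nu^{-1/2})]$, up to a common nonzero factor. The coordinate $\xi$ belonging to $q_0$ equals $|\chi|+i\pi(2-x)$ in channel 3 and $|\chi|+i\pi x$ in channel 1. Condition (13) thus becomes

$$
e^{Z-\tau\kappa}\Big[\frac1{\Gamma(a-\kappa)}+O(\nu^{-1/2})\Big]=\frac1{\Gamma(a+\kappa)}+O(\nu^{-1/2}),\tag{16}
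$$

where $Z=2\pi i\nu[x(\zeta)-x(\zeta_k)]$, $\tau=2\ln\mathcal N$, and the errors are holomorphic in $Z$ and $\kappa$. The constant phase is fixed by the fact that level $k$ is the root $\kappa=0$ at $Z=0$. For real parameters, (16) is a singular Bohr–Sommerfeld rule of the kind studied in Ref. [14].

We now follow this root to complex $Z$. Put

$$
Z_*=a\tau+\ln\tau+1-\ln\Gamma(\alpha).
$$

Consider $|Z|\le Z_*+1$, with $\kappa$ in the rectangle $|{\rm Re}\,\kappa|\le a+\frac12$, $|{\rm Im}\,\kappa|\le a+1$. Comparing the moduli of the two sides of (16) excludes roots with $|\kappa\mp a|\le\tau^{-2}$. Elsewhere, (16) is equivalent to

$$
Z=\Phi(\kappa)+o(1)\pmod{2\pi i},\qquad\Phi=\tau\kappa+\ln\Gamma(a-\kappa)-\ln\Gamma(a+\kappa),\tag{17}
$$

and the derivatives of the error are also $o(1)$. We slit the rectangle along the real segments $|\kappa|\ge a$ and choose $\Phi(0)=0$.

Fix $\eta>0$. For large $N$ and $|Z|\le Z_*-\eta$, the root starting from $\kappa=0$ cannot leave the slit rectangle. On its sides, $|\Phi|\ge(a+\frac12)\tau-O(1)$. On the slits, where $\kappa=\pm(a+u/\tau)$,

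$$
|{\rm Re}\,\Phi|=Z_*-1+u-\ln u+O(u/\tau)\ge Z_*+o(1).
$$

The root also remains simple. A multiple root requires $\Phi'=o(1)$, which forces $\kappa=\pm[a+(1+o(1))/\tau]$ and hence $|{\rm Re}\,\Phi|=Z_*+o(1)$. So $E_k$ is holomorphic in $|Z|<Z_*-\eta$.

When $Z-Z_*$ is bounded, (17) forces $W=\tau(a-\kappa)$ to stay in a compact subset of $\mathbb C\setminus\{0\}$, and it reduces to

$$
W+\ln W=Z_*-1-Z+o(1).
$$

The function $W+\ln W$ maps the plane slit along the negative axis conformally onto the plane slit along the two rays $(-\infty,-1]\pm i\pi$ [15]. At $Z=Z_*\pm i\pi-2\eta$, which is inside the disc just considered, our root is therefore within $O(\sqrt\eta)$ of $W=-1$. This is a nondegenerate critical point. By Rouché's theorem, the exact equation has two roots near it, and they exchange at a square-root branch point $Z=Z_*\pm i\pi+o(1)$.

The second root satisfies $\Phi=Z\mp2\pi i+o(1)$. The preceding argument continues it back to $\kappa\simeq\mp2\pi i/\tau$ at $Z=0$, and these are the two adjacent levels. The radius of convergence in $Z$ is thus $Z_*+o(1)$. Finally,

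$$
|Z|=\frac{N}{2(1-\lambda)^2}\sqrt{\frac{4-5\lambda}{\lambda}}\;|\Lambda-\lambda|\,\big[1+O(N^{-1}\ln N)\big],
$$

which gives (8) and proves (iii).

These results can be compared with published calculations. For the Lipkin model at $N=100$ and $\lambda=0.7$, Eq. (8) without its $o(1)$ term gives $0.0113$ for $v=0$ and $0.0236$ for $v=1$. Reference [5] reports the first two rows of degeneracies at $\mu\approx0.0115$ and $0.023$. At the ground-state critical point, the count $n^2r^3$ from (ii) becomes of order one at $r\sim N^{-2/3}$. This agrees with the exponent fitted in Ref. [6], although (ii) alone does not prove that exponent.

We can now say which part of the Coulomb analogy is exact. Reference [3] associates with level $k$ the potential $U_k=-(n-1)^{-1}\ln|D_k|$, where $D_k=\prod_{l\ne k}(E_l-E_k)$. It obtains $n-1$ conjugate pairs of charges by treating $D_k^2$ as a polynomial. For the levels in (iii), this fails at large $N$. A polynomial is unchanged by analytic continuation, so we would have $D_{k-1}^2=D_k^2=D_{k+1}^2$. But at $\Lambda=1$ the levels are equidistant and $|D_k|\propto k!\,(M-k)!$, which takes no value three times.

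The average over levels, $n^{-1}\sum_kU_k=-[n(n-1)]^{-1}\ln D$, is an exact Coulomb potential. By (i), its force converges as a distribution in $\lambda$:

$$
-\frac1n\sum_k\frac{dU_k}{d\lambda}\ \longrightarrow\ \int_{\mathcal K}\rho(\zeta)\,{\rm Re}\,\frac{1}{\lambda-4\zeta/(1+4\zeta)}\,d^2\zeta .\tag{18}
$$

Weak convergence suffices here, because the force of one charge, integrated against a smooth test function of compact support, is continuous in the position of the charge and vanishes at infinity. By (7), the total density is marginal from the viewpoint of the power laws $\mu^p$ of Ref. [3]. It vanishes at the excited-state critical points, but more slowly than any positive power.

In conclusion, we have determined the limiting distribution of degeneracies for the U($f$)–O($f+1$) transition, together with the positions of all but a vanishing fraction of them. The distribution is the same for every $f$ and every fixed seniority. These quantum numbers enter the distance of a critical level from its nearest branch point, whose leading term is proportional to $(v+f/2)\ln N/N$. The analysis does not cover first-order transitions or seniorities that grow with $N$.

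---

[1] M. A. Caprio, P. Cejnar, and F. Iachello, Ann. Phys. (N.Y.) **323**, 1106 (2008).

[2] P. Cejnar, P. Stránský, M. Macek, and M. Kloc, J. Phys. A **54**, 133001 (2021); arXiv:2011.01662.

[3] P. Cejnar, S. Heinze, and M. Macek, Phys. Rev. Lett. **99**, 100601 (2007).

[4] W. D. Heiss, F. G. Scholtz, and H. B. Geyer, J. Phys. A **38**, 1843 (2005).

[5] M. Šindelka, L. F. Santos, and N. Moiseyev, Phys. Rev. A **95**, 010103(R) (2017); arXiv:1612.02013.

[6] P. Stránský, M. Dvořák, and P. Cejnar, Phys. Rev. E **97**, 012112 (2018); arXiv:1710.07553.

[7] C. M. Bender and T. T. Wu, Phys. Rev. **184**, 1231 (1969).

[8] M. Bertola, E. Chavez-Heredia, and T. Grava, arXiv:2203.16889.

[9] B. Shapiro, K. Takemura, and M. Tater, arXiv:0904.0650.

[10] T. Bothner and P. D. Miller, Constr. Approx. **51**, 123 (2020).

[11] F. Pan and J. P. Draayer, Nucl. Phys. A **636**, 156 (1998).

[12] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, New York, 1974).

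[13] K. Strebel, *Quadratic Differentials* (Springer, Berlin, 1984); S. Gupta and M. Wolf, Geom. Funct. Anal. **26**, 74 (2016).

[14] Y. Colin de Verdière and B. Parisse, Commun. Math. Phys. **205**, 459 (1999).

[15] R. M. Corless and D. J. Jeffrey, "The Wright ω function," Lect. Notes Comput. Sci. **2385**, 76 (2002).
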